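\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ini}{^{\rm ini}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf Derivation of the Keller--Segel system from a kinetic model with biochemical pathway, through and beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kinetic equations with an intracellular methylation level describe how bacteria respond to an attractant which they produce themselves. Their solutions are global. Their formal diffusion limit is the Keller--Segel system, whose solutions may blow up. We justify this limit and determine what it becomes after blow-up.

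For general data, in any dimension $d\ge2$, convergence holds on the whole existence interval of the Keller--Segel solution. For radial data it holds for all times: for every mass when $d=2$, and for all but countably many masses, along any given profile, when $d\geq3$. The limit carries a Dirac mass as soon as the blow-up time is passed, and it depends on the pathway through a single number. In the plane, this Dirac mass is an aggregate whose size is comparable to one run.

The diffusion approximation fails inside the aggregate. We bypass it by proving uniqueness for the Keller--Segel system posed outside the origin, with no condition at the origin.
\end{abstract}

\section{Introduction}

Bacteria which run and tumble in an attractant $S$ of their own making can be described at three levels.

The finest level uses the density $p(t,x,v,m)$ of cells with position $x\in\RR^d$, velocity $v\in\mathbb V$ and methylation level $m\in\RR$, see \cite{EO,STY,PTV}. With $\ell$ the length of a run and $\e$ the ratio of the adaptation time to the run time, it reads, in the parabolic scale,
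\begin{equation}\label{pathway}
\begin{cases}
\ell^2\p_tp+\ell\, v\cdot\nabla_xp+\dfrac1\e\p_m\big(f(m-S)p\big)=\Lambda\Big(\dfrac{m-S}{\e}\Big)\big(\av p-p\big),\\[6pt]
-\Delta S=\rho:=\av{\bar p},\qquad \bar p:=\int p\ud m .
\end{cases}
\end{equation}
Here $\av\cdot$ is the average in $v$, $f$ is the adaptation rate and $\Lambda$ is the tumbling frequency. For a given smooth signal, Perthame, Tang and Vauchelet \cite{PTV} showed that the limit $\e\to0$ eliminates $m$. With $f'(0)=-1$, this gives the second level, an equation of the type introduced in \cite{ODA},
\begin{equation}\label{runtumble}
\ell^2\p_t\bar p+\ell\, v\cdot\nabla_x\bar p=\av{\lambda\bar p}-\lambda\bar p,\qquad
\lambda=\Lambda\big(-\ell^2\p_tS-\ell\, v\cdot\nabla S\big).
\end{equation}
Rates for this step are given in \cite{Bl}. The third level is the Keller--Segel system
\begin{equation}\label{KS}
\p_t\rho=\Delta\rho-\chi\,{\rm div}(\rho\nabla S),\qquad -\Delta S=\rho .
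\end{equation}

The passage from the pathway to a drift-diffusion equation is known formally \cite{EO,STY,PSTY}, and rigorously for a prescribed signal \cite{RS}. For nonlinear kinetic models without internal variable, convergence to \eqref{KS} was proved on a short time interval in \cite{CMPS,HKS}. Bournaveas and Calvez \cite{BC} asked, for a related turning kernel, whether it lasts as long as the solutions exist. Global convergence is known for limits which do not blow up, such as the flux-limited system \cite{PVW}. Nonlinear models with internal variables and bounded tumbling rates have global solutions \cite{Liao}.

Solutions of \eqref{KS}, on the other hand, can blow up \cite{JL}. In the plane they then concentrate a mass of at least $8\pi/\chi$ \cite{SS}. They have been continued as measures by modifying the equation \cite{Ve,DS,LSV}, and in general the outcome is expected to depend on the modification. For radial solutions we refer to \cite{BKLN} in the plane and to the formal study \cite{SC}. When $d\ge3$, Fl\"uchter \cite{Fl} recently constructed a radial measure-valued continuation, and a class of data for which a Dirac mass appears and grows.

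The hierarchy thus stops at the moment when the cells aggregate. The kinetic solution goes on after the blow-up time: does it have a limit, and which one?

Our goal is to answer this question for radial solutions of \eqref{pathway} and \eqref{runtumble}, after proving convergence up to the blow-up time without symmetry. To our knowledge, the classical system \eqref{KS} had not been derived from a kinetic model past blow-up. We meet two difficulties. First, the kinetic system has no known entropy or comparison principle, and inside the aggregate the cells are far from local equilibrium. Second, the information available outside the aggregate must be shown to determine the limit. When $d\ge3$ this leads to a result on \eqref{KS} itself, which we also believe to be new: for generic radial data, the continuation is unique and blow-up immediately creates a Dirac mass.

The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:change}--\ref{sec:limit} contain the kinetic analysis, Section~\ref{sec:unique} the uniqueness theory, and Section~\ref{sec:size} the estimate on the size of the aggregate. Section~\ref{sec:physics} returns to the physical parameters. We do not treat non-radial solutions after blow-up.

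\section{Short runs, self-generated signal}\label{sec:results}

\paragraph{Assumptions.}
Let $d\ge2$ and $\sigma=|\mathbb S^{d-1}|$. The set $\mathbb V$ is the ball of radius $\sqrt{d+2}$ with its normalized measure, so that $\av v=0$ and $\av{v\otimes v}=I$. The signal is $S=\Gamma*\rho$, with $\Gamma$ the Newtonian kernel. As in \cite{PTV}, we write $f(z)=-zG(z)$, and we assume
\begin{gather}
G\in C^1_{\rm b}(\RR),\qquad 0<g_-\le G\le g_+,\qquad G(0)=1,\label{asG}\\
\Lambda\in C^2_{\rm b}(\RR),\qquad 0<\lambda_-\le\Lambda\le\lambda_+,\qquad\Lambda(0)=1,\qquad\kappa:=\Lambda'(0)>0.\label{asL}
\end{gather}
The values at $0$ are a choice of units, and $\kappa>0$ means that $S$ attracts. No monotonicity or smallness is required.

We fix $\e\ge0$, where $\e=0$ stands for \eqref{runtumble} coupled with $-\Delta S=\rho$, and we set
\[
\chi=\frac{\kappa}{1+\e}.
\]
The small parameter is $\ell\in(0,1]$. Initially the cells are adapted, $m=S(0,x)$, and
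\begin{equation}\label{asini}
\bar p(0)=p\ini\ge0\ \text{ is bounded and compactly supported, with mass }M>0 .
\end{equation}
The kinetic system then has a unique global solution (Lemma~\ref{lem:exist}), whose spatial density is denoted by $\rho_\ell$.

We use the following standard consequences of Duhamel's formula for \eqref{KS}. The datum $\rho\ini=\av{p\ini}$ generates a solution in $L^1\cap L^\infty$ on a maximal interval $[0,T^*)$. It is unique among distributional solutions bounded in $L^1\cap L^{2d}$. For $t>0$ it is smooth, positive, and continuous with values in $L^1\cap L^\infty$. Moreover,
\begin{equation}\label{crit}
T^*<\infty\ \Longrightarrow\ \sup_{t<T^*}\|\nabla S(t)\|_{L^q+L^\infty}=\infty\quad\text{for all }q>d .
\end{equation}
In the plane, $T^*<\infty$ if and only if $M>8\pi/\chi$, see \cite{BDP,BCM}.

\paragraph{The main results.}
Narrow convergence means convergence against bounded continuous functions.

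\begin{theorem}[Limit up to blow-up]\label{th1}
Assume \eqref{asG}--\eqref{asini} and let $T<T^*$. As $\ell\to0$, $\rho_\ell(t)$ converges narrowly to the solution $\rho(t)$ of \eqref{KS}, uniformly on $[0,T]$. Moreover $\nabla S_\ell\to\nabla S$ uniformly on $[0,T]\times\RR^d$.
\end{theorem}

We call $p\ini$ radial if it is invariant under $(x,v)\mapsto(Ox,Ov)$ for all orthogonal matrices $O$. A radial measure $\rho$ is described by its mass function $n(r)=\frac\chi\sigma\rho(\{|x|<r\})$, and we put $N=\chi M/\sigma$. Outside the origin, \eqref{KS} becomes \cite{JL}
\begin{equation}\label{ext}
\cP n:=\p_tn-\p_r^2n+\frac{d-1}r\p_rn-\frac{n\,\p_rn}{r^{d-1}}=0,\qquad t>0,\ r>0 .
\end{equation}
An \emph{exterior solution} is a bounded nonnegative solution of \eqref{ext} which is nondecreasing in $r$, smooth for $t>0$ and continuous on $[0,\infty)\times(0,\infty)$. Nothing is prescribed at $r=0$. It represents the measure
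\begin{equation}\label{measure}
\rho(t)=a(t)\,\delta_0+\frac{\p_rn(t,|x|)}{\chi|x|^{d-1}}\ud x,\qquad a(t)=\frac\sigma\chi\,n(t,0^+).
\end{equation}

\begin{theorem}[Limit through blow-up]\label{th2}
Assume \eqref{asG}--\eqref{asini} with $p\ini$ radial, and consider the data $\mu p\ini$, $\mu>0$. There is a set $E\subset(0,\infty)$, empty if $d=2$ and at most countable if $d\ge3$, such that the following holds for $\mu\notin E$.
\begin{enumerate}
\item[(i)] There is exactly one exterior solution with the corresponding initial datum. As $\ell\to0$, $\rho_\ell(t)$ converges narrowly to the measure \eqref{measure}, uniformly on every bounded interval of $[0,\infty)$.
\item[(ii)] We have $a(t)=0$ for $t<T^*$. For $t>T^*$, $a$ is positive and nondecreasing.
\item[(iii)] If $d=2$ and $T^*<\infty$, then $a(T^*)\ge8\pi/\chi$, and $a$ increases strictly on $[T^*,\infty)$ towards the total mass.
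\end{enumerate}
For $\mu\in E$, convergence to an exterior solution holds along subsequences.
\end{theorem}

The set $E$ and the limit depend only on $\chi$ and $\rho\ini$. The aggregate is held together by the nonlinear parts of $f$ and $\Lambda$, yet these have no effect on its mass.

\paragraph{Size of the aggregate.}
In the plane we can also resolve the Dirac mass.

\begin{theorem}[The aggregate has the size of a run]\label{th3}
Let $d=2$ and assume \eqref{asG}--\eqref{asini}, with $p\ini$ radial and $M>8\pi/\chi$. Then $\|\rho_\ell(t)\|_\infty\le C\ell^{-2}$ for all $t$ and $\ell$. For $T^*<t_1<t_2$ and $K\ge4$,
\begin{equation}\label{size1}
\limsup_{\ell\to0}\int_{t_1}^{t_2}\Big|\int_{|x|<K\ell}\rho_\ell\ud x-a(t)\Big|\ud t\le\frac{C(t_1,t_2)}{\ln K}.
\end{equation}
For every fixed $\ell$, the whole population is confined in time average:
\begin{equation}\label{size2}
\limsup_{T\to\infty}\frac1T\int_0^T\int_{|x|>K\ell}\rho_\ell\ud x\ud t\le\frac C{\ln K}.
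\end{equation}
\end{theorem}

\paragraph{Principle of the proof.}
Where the path-wise gradient of $S$ is bounded, a corrected test function produces the Keller--Segel operator. Before $T^*$, this bound follows from a continuity argument. For radial solutions it holds at all times outside the origin, by Newton's theorem. There we have no $L^2$ estimate, and we replace it by a bound on the time that two independent cells spend at nearly the same radius. Every limit is then an exterior solution.

Uniqueness rests on three facts. Since $\p_rn\geq0$, no Dirac mass can appear while the density is bounded. Once a Dirac mass is present, the drift is so strong that no boundary condition is needed. The transition between these regimes is the delicate point when $d\geq3$. We show that if a solution blows up, any solution with proportionally larger data has formed a Dirac mass strictly earlier.

\section{The change of variable}\label{sec:change}

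Following \cite{EO,PTV}, we measure the distance to the adapted state, here through
\[
\eta=\frac{S-m}{\e\ell}.
\]
We understand $p/M$ as the law of one cell $(X,V,\eta)$. The cell moves by $\dot X=V/\ell$ and draws a new uniform velocity at the rate $\ell^{-2}\Lambda(-\ell\eta)$. Its internal state solves
\begin{equation}\label{eta}
\e\ell^2\dot\eta=H(t,X,V)-\eta\,G(-\e\ell\eta),\qquad\eta(0)=0,
\end{equation}
where
\begin{equation}\label{H}
H=v\cdot\nabla S+\ell\,\p_tS=v\cdot(\nabla\Gamma*\rho)-\sum_i\p_i\Gamma*\av{v_i\bar p}.
\end{equation}
For $\e=0$, \eqref{eta} is replaced by $\eta=H(t,X,V)$. In both cases $\bar p$ solves the transport equation in \eqref{runtumble}, with the rate
\begin{equation}\label{lambda}
\lambda(t,x,v)=\EE\big[\Lambda(-\ell\eta_t)\,\big|\,X_t=x,\ V_t=v\big]\in[\lambda_-,\lambda_+].
\end{equation}

The value of $\chi$ comes from the next identity, an instance of the perturbed test function method \cite{PSV}.

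\begin{lemma}\label{lem:corr}
For $\varphi\in C^2(\RR^d)$, with $\varphi$ and its derivatives evaluated at $X$,
\begin{equation}\label{corr}
\frac{\ud}{\ud t}\EE\big[\varphi+\ell(1+\e\chi\ell\eta)V\cdot\nabla\varphi\big]
=\EE\big[V\otimes V:\nabla^2\varphi+\chi H\,V\cdot\nabla\varphi+\mathcal R\big],
\end{equation}
where $|\mathcal R|\le C\ell\big(\eta^2|\nabla\varphi|+|\eta||\nabla^2\varphi|\big)$.
\end{lemma}

\begin{proof}
The generator of the process maps $\varphi+\ell V\cdot\nabla\varphi$ to
\[
V\otimes V:\nabla^2\varphi+\ell^{-1}(1-\Lambda)V\cdot\nabla\varphi .
\]
It maps $\e\chi\ell^2\eta\,V\cdot\nabla\varphi$ to
\[
\e\chi\ell\eta\,V\otimes V:\nabla^2\varphi+\chi(H-\eta G-\e\Lambda\eta)V\cdot\nabla\varphi .
\]
By \eqref{asG}--\eqref{asL},
\[
\ell^{-1}(1-\Lambda)-\chi\eta G-\e\chi\Lambda\eta=(\kappa-\chi-\e\chi)\eta+O(\ell\eta^2)=O(\ell\eta^2).
\]
When $\e=0$, only the first computation is needed, with $\eta=H$.
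\end{proof}

\section{A priori bounds}\label{sec:apb}

\begin{lemma}\label{lem:exist}
For each $\ell$ there is a unique global solution such that $\bar p$ is bounded on bounded time intervals. It is radial if $p\ini$ is.
\end{lemma}

\begin{proof}
A bounded field $H$ defines a process, with $|\eta|\le\|H\|_\infty/g_-$. Trace the path backward from $(t,x,v)$ and sum over the number $k$ of tumbles:
\[
\bar p(t,x,v)=\sum_{k\ge0}\int_{0<t_1<\dots<t_k<t}\int_{\mathbb V^k}p\ini(X_0,V_0)\,e^{-\ell^{-2}\int_0^t\Lambda(-\ell\eta_s)\ud s}\prod_{i=1}^k\frac{\Lambda(-\ell\eta_{t_i^-})}{\ell^2}.
\]
Hence $\bar p\le\|p\ini\|_\infty e^{\lambda_+t/\ell^2}$, and the support of $\bar p(t)$ lies in a ball independent of $H$. Along a fixed path, $\eta$ is a locally Lipschitz function of $H$. For two fields in a bounded set, the series therefore gives, on $[0,T]$,
\[
\|\bar p_1(t)-\bar p_2(t)\|_\infty\le C(\ell,T)\int_0^t\sup_{s'\le s}\|H_1(s')-H_2(s')\|_\infty\ud s .
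\]
Conversely, the last expression in \eqref{H} is a Lipschitz function of $\bar p$ in the uniform norm. Picard's iteration gives existence and uniqueness, and uniqueness gives the symmetry.
\end{proof}

We set $J_\ell(t)=\big\||x|^{1-d}*\rho_\ell(t)\big\|_\infty$. This function is continuous, and $|\nabla S|+|\ell\p_tS|\le CJ_\ell$.

In the radial case we write $R=|X|$ and $U=V\cdot X/|X|$, and we mark an independent copy of the cell with a tilde. Newton's theorem gives $S(t,x)=M\,\EE\,\Gamma(\max(|x|,\tilde R_t))$. Since $\ell\dot R=U$, we get, at $|x|=r$,
\begin{equation}\label{newton}
\p_rS=-\frac M\sigma\,r^{1-d}\,\mathbb P(\tilde R<r),\qquad
\ell\,\p_tS=-\frac M\sigma\,\EE\big[\tilde U\tilde R^{1-d}{\bf 1}_{\tilde R>r}\big].
\end{equation}

\begin{lemma}\label{lem:bounds}
For all $t\ge0$,
\[
\|\rho_\ell(t)\|_\infty\le C\ell^{-d},\qquad|\eta_t|\le C\sup_{s\le t}J_\ell(s).
\]
In the radial case, $|\eta_t|\le C(R_t+\ell)^{1-d}$. The constants depend on the data only through upper bounds for $M$ and $\ell^d\|p\ini\|_\infty$.
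\end{lemma}

\begin{proof}
By \eqref{lambda} and Duhamel's formula,
\[
\rho_\ell(t,x)\le\|p\ini\|_\infty+\lambda_+\int_0^{t/\ell^2}e^{-\lambda_-s}\big\langle\rho_\ell(t-\ell^2s,x-\ell sv)\big\rangle\ud s .
\]
The range $s\le1/(2\lambda_+)$ contributes at most $\frac12\sup_{s\le t}\|\rho_\ell(s)\|_\infty$. In the remaining range, the average is at most $CM\ell^{-d}$. This proves the first bound. Splitting the convolution at $|x|=\ell$, we deduce $J_\ell\le C\ell^{1-d}$.

For $\e>0$, equation \eqref{eta} gives
\[
|\eta_t|\le\int_0^{t/(\e\ell^2)}e^{-g_-s}\,\big|H(t-\e\ell^2s,X_{t-\e\ell^2s},V_{t-\e\ell^2s})\big|\ud s,
\]
and the second bound follows. In the radial case, \eqref{newton} and the bound on $J_\ell$ give $|H|\le C(|x|+\ell)^{1-d}$. We conclude with $R_t+\ell\le(R_{t-\e\ell^2s}+\ell)(1+C\e s)$. For $\e=0$ we simply use $\eta=H$.
\end{proof}

The next estimate is of the kind used in \cite{CMPS}.

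\begin{lemma}\label{lem:Lq}
If $J_\ell\le A$ on $[0,T']\subset[0,T]$, then
\[
\sup_{t\le T'}\|\rho_\ell(t)\|_{2d}\le C(A,T),\qquad\int_0^{T'}\|\bar p-\rho_\ell\|_{L^2_{x,v}}^2\ud t\le C(A,T)\,\ell^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds}, $|\lambda-1|\le C\ell$. Let $q\ge2$, $\bar p_*=\bar p(t,x,v_*)$ and $P=\max(\bar p,\bar p_*)$. With integrals taken over $(x,v,v_*)$,
\begin{align*}
\frac{\ell^2}q\frac{\ud}{\ud t}\int\bar p^q=\int\lambda\bar p\,(\bar p_*^{q-1}-\bar p^{q-1})
&\le-\frac12\int|\bar p-\bar p_*|^2P^{q-2}+C\ell\int|\bar p-\bar p_*|P^{q-1}\\
&\le-\frac14\int|\bar p-\bar p_*|^2P^{q-2}+C\ell^2\int\bar p^q .
\end{align*}
Apply Gronwall's lemma with $q=2d$ and with $q=2$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

\paragraph{(i) Before blow-up: proof of Theorem~\ref{th1}.}
Let $J(t)=\||x|^{1-d}*\rho(t)\|_\infty$ and $A=1+\max_{[0,T]}J$. Let $T_\ell\le T$ be the largest time such that $J_\ell\le A$ on $[0,T_\ell]$. On this interval $\eta$, $\nabla S_\ell$ and $\ell\p_tS_\ell$ are bounded.

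For $\varphi\in C_c^\infty$, Lemma~\ref{lem:Lq} allows us to replace $\bar p$ by $\rho_\ell$ in the right-hand side of \eqref{corr}. The term containing $\ell\p_tS_\ell$ then vanishes, because $\av v=0$. We obtain
\begin{equation}\label{weakKS}
\int\varphi\,(\rho_\ell(t)-\rho\ini)=\int_0^t\!\!\int(\Delta\varphi+\chi\nabla S_\ell\cdot\nabla\varphi)\rho_\ell+O(\ell),\qquad t\le T_\ell .
\end{equation}
The choice $\varphi=\sqrt{1+|x|^2}$ in \eqref{corr} bounds the first moment. Hence, along a subsequence, $T_\ell\to T_0$ and $\rho_\ell(\min(t,T_\ell))$ converges narrowly, uniformly in $t$, while staying bounded in $L^{2d}$.

The kernels $|x|^{1-d}$ and $\nabla\Gamma$ are limits of $C_c^\infty$ functions in $L^{2d/(2d-1)}+L^\infty$. Their convolutions with the densities therefore converge uniformly in $(t,x)$. By \eqref{weakKS} the limit solves \eqref{KS} on $[0,T_0]$, so it equals $\rho$. In particular $J_\ell(T_\ell)\to J(T_0)<A$, which forces $T_\ell=T$ for small $\ell$. The limit does not depend on the subsequence, and the theorem follows.\qed

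\paragraph{(ii) Outside the origin, for all times.}
From now on the data are radial, and $n_\ell$ is the mass function of $\rho_\ell$. The weak form of \eqref{ext} is $\frac{\ud}{\ud t}\int n\psi\ud r=\cD[n;\psi]$, where
\begin{equation}\label{D}
\cD[n;\psi]=\int_0^\infty\Big\{n\Big(\psi''+(d-1)\Big(\frac\psi r\Big)'\Big)-\frac{n^2}2\big(r^{1-d}\psi\big)'\Big\}\ud r .
\end{equation}

\begin{lemma}\label{lem:closure}
Let $\psi$ be supported in $[r_0,1/r_0]$, with $\|\psi\|_{C^2}\le1$. For $0\le t_1\le t_2$,
\begin{equation}\label{closure}
\Big|\int\big(n_\ell(t_2)-n_\ell(t_1)\big)\psi\ud r-\int_{t_1}^{t_2}\cD[n_\ell;\psi]\ud t\Big|\le C\sqrt\ell\,(1+t_2-t_1).
\end{equation}
The constant depends on $r_0$, and on the data as in Lemma~\ref{lem:bounds}.
\end{lemma}

\begin{proof}
Put $w=\sqrt\ell$ and $\tau=1+t_2-t_1$. We may assume $w\le r_0/2$, since otherwise the estimate is trivial. Recall that $|\eta|\le C$ when $R\ge r_0/4$. Let $\mathcal V=V\cdot\nabla_x+\tilde V\cdot\nabla_{\tilde x}$.

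\smallskip\noindent{\bf Averaging in velocity.}
Let $\Theta(x,v,\tilde x,\tilde v)$ be bounded, with spatial gradient $O(1/w)$. Suppose that it vanishes for $|x|\le r_0/4$ and has zero mean in $v$. Suppose also that either it does not depend on $\tilde v$ (set $k=0$), or it has zero mean in $\tilde v$ and vanishes for $|\tilde x|\le r_0/4$ (set $k=1$). Along the two cells,
\[
\ell^2\frac{\ud}{\ud t}\EE\Theta=\ell\,\EE\,\mathcal V\Theta-\EE\big[(\Lambda+k\tilde\Lambda)\Theta\big]=-(1+k)\EE\Theta+O(\ell/w).
\]
Since $\ell/w=w$, we get
\begin{equation}\label{average}
\Big|\int_{t_1}^{t_2}\EE\Theta\ud t\Big|\le Cw\tau .
\end{equation}

\noindent{\bf Time spent at nearly equal radii.}
We adapt Tanaka's formula for local times. Take a smooth $\zeta\ge0$, equal to $1$ on $[r_0/2,2/r_0]$ and supported in $[r_0/4,4/r_0]$. Take an even $\omega\in C_c^\infty$ with $\omega\ge{\bf 1}_{[-1,1]}$. Define $\Omega$ by $\Omega''=\omega(\cdot/w)$ and $\Omega(0)=\Omega'(0)=0$, and set
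\[
F=\zeta(|x|)\zeta(|\tilde x|)\,\Omega(|x|-|\tilde x|),\qquad Z=\zeta(R)\zeta(\tilde R)\,\omega\Big(\frac{R-\tilde R}w\Big).
\]
Then $|F|+|\nabla F|\le Cw$, and
\begin{align*}
\frac{\ud}{\ud t}\EE[F+\ell\mathcal VF]&=\EE\Big[\mathcal V^2F+\frac{1-\Lambda}\ell V\cdot\nabla_xF+\frac{1-\tilde\Lambda}\ell\tilde V\cdot\nabla_{\tilde x}F\Big]\\
&=\EE\big[Z(U-\tilde U)^2\big]+O(w).
\end{align*}
Write $(U-\tilde U)^2=2+(U^2-1)+(\tilde U^2-1)-2U\tilde U$. Estimate \eqref{average} applies to $Z$ times each of the last three terms, after exchanging the two cells for the second one. Therefore $\int_{t_1}^{t_2}\EE Z\ud t\le Cw\tau$, and
\begin{equation}\label{occup}
\int_{t_1}^{t_2}\mathbb P\big(r_0\le R\le1/r_0,\ |R-\tilde R|\le w\big)\ud t\le Cw\tau .
\end{equation}

\noindent{\bf Closure.}
We use \eqref{corr} with $\varphi(x)=\int_0^{|x|}\psi$. The corrector and $\mathcal R$ are $O(\ell)$. By \eqref{newton}, the remaining part of the right-hand side differs from $\EE[\Delta\varphi+\chi\nabla S\cdot\nabla\varphi]$ by
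\[
\EE\big[(V\otimes V-I):\nabla^2\varphi\big]-N\,\EE\big[(U^2-1)\psi(R)R^{1-d}{\bf 1}_{\tilde R<R}\big]-N\,\EE\big[U\tilde U\psi(R)\tilde R^{1-d}{\bf 1}_{\tilde R>R}\big].
\]
Replace the two indicators by smooth functions of $(R-\tilde R)/w$ which agree with them for $|R-\tilde R|\ge w$. By \eqref{occup}, this changes the time integral by $O(w\tau)$. Then \eqref{average} applies to all three terms. Finally, integration by parts gives
\[
N\,\EE\varphi(X)=N\int\psi-\int n_\ell\psi,\qquad N\,\EE[\Delta\varphi+\chi\nabla S\cdot\nabla\varphi]=-\cD[n_\ell;\psi],
\]
and \eqref{closure} follows.
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence $\ell\to0$ has a subsequence along which $n_\ell$ converges to an exterior solution with datum $n\ini$, locally uniformly on $[0,\infty)\times(0,\infty)$.

Every exterior solution with this datum satisfies $n\le N$, and $n(t,r)\to N$ as $r\to\infty$, uniformly for bounded $t$.
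\end{lemma}

\begin{proof}
By \eqref{closure}, the functions $t\mapsto\int n_\ell\psi$ are uniformly Lipschitz up to errors which vanish with $\ell$. Also $n_\ell$ is bounded and monotone in $r$. The theorems of Ascoli and Helly give a limit $n$, weakly continuous in time, with convergence for every $t$ and almost every $r$. It solves \eqref{ext} in the sense of distributions.

Equation \eqref{ext} has the form $\p_tn-\p_r^2n=\p_rB_1+B_2$, where $B_1,B_2$ are locally bounded. Interior estimates for the heat equation \cite{LSU} show that $n$ is H\"older continuous, and then smooth, with bounds which depend only on local bounds for $n$. Monotonicity in $r$ upgrades weak continuity at $t=0$ to continuity, and the convergence to locally uniform convergence.

For the last statement, take $\psi=L^{-1}\psi_1(r/L)$ with $\psi_1\ge0$ of integral one and supported in $[1,2]$. Then $|\cD[n;\psi]|\le CL^{-2}$ for $L\geq1$. For large $L$ we get $n(t,L)-CtL^{-2}\le N\le n(t,2L)+CtL^{-2}$.
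\end{proof}

For radial measures, this convergence of mass functions implies the narrow convergence stated in Theorem~\ref{th2}. It remains to study exterior solutions.

\section{Uniqueness of the continuation}\label{sec:unique}

We call a function $z$ \emph{regular} on $[t_0,t_1]$ if it is continuous, smooth for $t>t_0$, and satisfies $z(t,0)=0$ and $0\le\p_rz\le Cr^{d-1}$. The mass function of a radial solution of \eqref{KS} is regular on compact subintervals of $[0,T^*)$.

We say that an exterior solution $n$ \emph{has an atom} at time $t$ if
\[
n(t,0^+)>0\quad\text{when }d\ge3,\qquad n(t,0^+)\ge4\quad\text{when }d=2 .
\]
The value $4$ corresponds to the mass $8\pi/\chi$.

\paragraph{Comparison principles.}

\begin{lemma}\label{lem:reg}
Let $n$ be an exterior solution and let $z$ be regular on $[t_0,t_1]$.
\begin{enumerate}
\item[(i)] If $z$ is the mass function of a solution of \eqref{KS} and $n(t_0)\le z(t_0)$, then $n\le z$.
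\item[(ii)] Let $0<\theta\le1$. If $\cP z\le0$, $z\le\theta N$ and $z(t_0)\le\theta n(t_0)$, then $z\le\theta n$.
\end{enumerate}
In particular, before $T^*$ every exterior solution is the mass function of the solution of \eqref{KS}.
\end{lemma}

\begin{proof}
Let $C_1=2+\sup r^{1-d}\p_rz$ and $\beta>0$.

(i) Set $h(s)=\int_s^\infty u^{1-d}e^{-u}\ud u$. Then $h(0^+)=\infty$ and $\int_0^\infty s^{d-1}h\ud s=1/d$. Define
\[
W=\beta e^{C_1t}\Big(2-\int_0^rs^{d-1}h(s)\ud s\Big)\ge\beta e^{C_1t}.
\]
Since $\p_rW\le0$,
\[
\cP(z+W)\ge C_1W-\beta e^{C_1t}e^{-r}-Wr^{1-d}\p_rz>0 .
\]
We have $n<z+W$ at time $t_0$ and for large $r$. For small $r$, uniformly in time, $\p_r(z+W)<0\le\p_rn$. So $n-z-W$ is strictly increasing there, and a first contact between $n$ and $z+W$ can only occur at an interior point. At such a point $\cP(z+W)\le\cP n=0$, which is impossible. Let $\beta\to0$.

(ii) We have $\cP(z-\beta e^{C_1t})<0$, whereas $\cP(\theta n)=\theta(1-\theta)r^{1-d}n\,\p_rn\ge0$. Moreover $z-\beta e^{C_1t}<\theta n$ at time $t_0$, for small $r$ and for large $r$. A first contact is again impossible.
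\end{proof}

\begin{lemma}\label{lem:atom}
Let $n$ be an exterior solution with an atom at time $t_0$.
\begin{enumerate}
\item[(i)] The function $t\mapsto n(t,0^+)$ is nondecreasing on $[t_0,\infty)$.
\item[(ii)] If $\tilde n$ is an exterior solution and $\tilde n(t_0)\le n(t_0)$, then $\tilde n\le n$ for all $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=n(t_0,0^+)$.

(i) Consider $z=\alpha(t)r^d/(\beta^d+r^d)$ with $\alpha(t)=\alpha e^{-c(t-t_0)}$. We compute
\[
\cP z=-cz-\frac{\alpha(t)r-2d\,r^{d-1}}{\beta^d+r^d}\,\p_rz .
\]
If $d=2$, this is nonpositive with $c=0$.

If $d\ge3$, let $r_1^{d-2}=\alpha/(4d)$ and $c=2d^2\beta^dr_1^{-d-2}$. Given $t_1$, we have $\alpha(t)\ge\alpha/2$ on $[t_0,t_1]$ for small $\beta$. Then $\cP z\le0$ for $r\le r_1$. For $r\ge r_1$, the bound $\p_rz\le d\beta^dr^{-d-1}z$ gives $\cP z\le-cz+2d\,\p_rz/r\le0$.

In both cases Lemma~\ref{lem:reg}(ii) gives $n\ge z$. Letting $\beta\to0$, we find $n\ge\alpha$ for $t\geq t_0$. The argument can be restarted at any later time.

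(ii) Let $u=(\tilde n-n)_+$ and $b=(n+\tilde n)/2$. By (i), $b\ge\alpha$ on $\{u>0\}$. Kato's inequality gives
\[
\p_tu\le\p_r^2u-\frac{d-1}r\p_ru+r^{1-d}\p_r(bu).
\]
We test it with $\psi=r^de^{-r}$. This is allowed, because cutting $\psi$ off at $r\sim\beta$ creates an error $O(\beta)$. We obtain
\[
\frac{\ud}{\ud t}\int u\psi\le\int u\,\big[(d-1)(2d-1)r^{d-2}-(3d-1)r^{d-1}+r^d-b(1-r)\big]e^{-r}\ud r .
\]
As $r\to0$, the bracket is at most $3-\alpha+O(r)$ if $d=2$, and at most $-\alpha+O(r)$ if $d\ge3$. It is thus negative near $0$, and at most $Cr^d$ everywhere. Gronwall's lemma gives $u=0$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th2} in the plane.}
Let $n$ be an exterior solution. By Lemma~\ref{lem:reg} and continuity, $n$ is determined up to time $T^*$, and we may assume $T^*<\infty$.

We first recall why $n(T^*,0^+)\ge4$, cf.\ \cite{SS,BKLN}. Otherwise there are $r_1>0$ and $t_0<T^*$ with $\sup_{[t_0,T^*]}n(t,r_1)<4$. For small $\beta$, the steady state $4r^2/(\beta^2+r^2)$ lies above $n$ at $r=r_1$, and at $t=t_0$ for $r\le r_1$. The contact argument of Lemma~\ref{lem:reg}(ii), on $(0,r_1)$, shows that it lies above $n$ until $T^*$. Then $\nabla S$ stays bounded, contrary to \eqref{crit}.

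So $n$ has an atom at $T^*$, and Lemma~\ref{lem:atom} gives uniqueness for all times. With Lemma~\ref{lem:compact}, this proves (i). For $t\ge t_0\ge T^*$ we have $n\ge4$, hence
\[
\p_tn-\p_r^2n-\frac3r\p_rn=\frac{n-4}r\,\p_rn\ge0 .
\]
Let $u$ be the bounded solution of the heat equation in $\RR^4$ with $u(t_0,y)=n(t_0,|y|)$. The maximum principle, applied to $n-u+\beta(r^{-2}+r^2+8t)$, gives $n\ge u$. By the strong maximum principle $n<N$ for $t>0$, so $n(t_0,\cdot)$ is not constant. Thus $n(t,0^+)\ge u(t,0)>n(t_0,0^+)$ for $t>t_0$. Moreover $u(t,0)\to N$ as $t\to\infty$. This proves (ii) and (iii).\qed

\paragraph{Higher dimensions.}
When $d\ge3$, the solution need not have an atom at time $T^*$, and neither comparison principle applies just after that time. We start from a variant of the moment criteria for blow-up, see \cite{BZ}.

\begin{lemma}\label{lem:morrey}
Let $d\ge3$. If an exterior solution has no atom on $[t_0,t_0+r^2]$, then $n(t_0,r)\le K_d\,r^{d-2}$, where $K_d$ depends only on $d$.
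\end{lemma}

\begin{proof}
Equation \eqref{ext} is invariant under $n\mapsto L^{2-d}n(t_0+L^2t,Lr)$, so we may take $t_0=0$ and $r=1$. We use \eqref{D} with $\psi=r^{d-1}e^{-r}$, cut off at $r\sim\beta$. In the linear terms, the cut-off creates an error $O(\beta^{d-2})$. In the quadratic term it creates an error which tends to $-n(t,0^+)^2/2=0$. Since
\[
\psi''+(d-1)(\psi/r)'\ge-3(d-1)r^{d-2}e^{-r},
\]
the moment $W=\int n\psi\ud r$ satisfies
\[
W'\ge\frac12\int n^2e^{-r}\ud r-3(d-1)\int n\,r^{d-2}e^{-r}\ud r\ge cW^2-C,
\]
where $c,C>0$ depend only on $d$. As $W$ is finite on $[0,1]$, $W(0)$ is bounded by a constant depending only on $d$. Finally $W(0)\ge n(0,1)\int_1^\infty\psi$.
\end{proof}

The next lemma is the key step. The idea of turning a singular solution into a less singular supersolution comes from the theory of complete blow-up for semilinear heat equations \cite{BCMR}. Here we use a geometric mean of $n$ and of the mass function $r^d$ of a constant density.

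\begin{lemma}\label{lem:key}
Let $d\ge3$, and let $n$ be an exterior solution with no atom on $[0,T_1)$. Let $z$ be the mass function of a nonzero radial solution of \eqref{KS}, with maximal time $T^*$. If $z(0)\le\theta n(0)$ for some $\theta<1$, then $T^*\ge T_1$.
\end{lemma}

\begin{proof}
Suppose that $T^*<T_1$. By Lemma~\ref{lem:reg}, $z\le\theta n$ on $[0,T^*)$. By Lemma~\ref{lem:morrey} and the bound $n\le N$, there is $K$ such that
\begin{equation}\label{morrey}
n(t,r)\le Kr^{d-2}\qquad\text{for }t\le T^*,\ r>0 .
\end{equation}
For $t>0$ we have $n>0$, and we define
\[
A=\frac{r\,\p_rn}n\ge0,\qquad B=\frac n{r^{d-2}} .
\]

\noindent{\bf A lower bound on the slope.}
We claim that there are $r_1,A_0>0$ such that
\begin{equation}\label{slope}
T^*/2\le t\le T^*,\quad r\le r_1,\quad B\ge d/2\qquad\Longrightarrow\qquad A\ge A_0 .
\end{equation}
Otherwise, there are points $(t_k,r_k)$ with $r_k\to0$, at which $B\ge d/2$ and $A\to0$. The functions $r_k^{2-d}n(t_k+r_k^2t,r_kr)$ solve \eqref{ext} and obey the bound \eqref{morrey} for $-t_k/r_k^2\le t\le0$. By interior estimates, a subsequence converges with its derivatives to a solution $n_\infty$ on $(-\infty,0]\times(0,\infty)$. It satisfies
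\[
\p_rn_\infty\ge0,\qquad\p_rn_\infty(0,1)=0,\qquad n_\infty(0,1)\ge d/2 .
\]
The function $\p_rn_\infty$ solves a linear parabolic equation with locally bounded coefficients, so it vanishes by the strong maximum principle. Then $n_\infty(0,r)\ge d/2$ for all $r>0$, which contradicts $n_\infty\le Kr^{d-2}$.

\smallskip\noindent{\bf The supersolution.}
Consider the linear operator
\[
\mathcal L=\p_t-\p_r^2+\frac{d-1}r\p_r-\frac{\theta n}{r^{d-1}}\p_r .
\]
We have $\mathcal Lz=r^{1-d}(z-\theta n)\p_rz\le0$. For $Z=n^{1-\gamma}r^{d\gamma}$, we compute with $\ln Z$ and use \eqref{ext} to find
\begin{equation}\label{LZ}
\frac{r^2\mathcal LZ}Z=\gamma(1-\gamma)(A-d)^2+B\big[(1-\gamma)(1-\theta)A-\gamma\theta d\big].
\end{equation}
Let $A_1=\min(A_0,d/4)$. Choose $0<\gamma\le1/10$ so small that the bracket is nonnegative whenever $A\ge A_1$. If $A<A_1$, then $B<d/2$ by \eqref{slope}, and the right-hand side of \eqref{LZ} is at least
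\[
\gamma d^2\Big(\frac9{10}\cdot\frac9{16}-\frac12\Big)>0 .
\]
Thus $\mathcal LZ\ge0$ on $[T^*/2,T^*)\times(0,r_1]$.

\smallskip\noindent{\bf Conclusion.}
At $t=T^*/2$ and at $r=r_1$ we have $z\le Cr^d$, hence $z\le n^{1-\gamma}z^\gamma\le C^\gamma Z$. Also $z\to0$ as $r\to0$, locally uniformly for $t<T^*$. The maximum principle for $\mathcal L$ and \eqref{morrey} give
\[
z\le C^\gamma Z\le C'r^{d-2+2\gamma}\qquad\text{on }[T^*/2,T^*)\times(0,r_1].
\]
The field associated with $z$ thus satisfies $|\nabla S|\le C(1+|x|^{2\gamma-1})$ up to $T^*$. This contradicts \eqref{crit}.
\end{proof}

\paragraph{Proof of Theorem~\ref{th2} for $d\ge3$.}
Let $T^*(\mu)$ be the maximal time for the datum $\mu\rho\ini$. Take $\mu<\mu'$, and let $n,n'$ be \emph{any} exterior solutions with data $\mu n\ini$ and $\mu'n\ini$. We claim that
\begin{equation}\label{order}
n\le n'\ \text{ for all times},
\end{equation}
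and that, if $T^*(\mu)<\infty$,
\begin{equation}\label{early}
n'\ \text{ has an atom at some time }t_1<T^*(\mu).
\end{equation}
On $[0,T^*(\mu))$, Lemma~\ref{lem:reg} shows that $n$ is regular and $n\le(\mu/\mu')n'$. This settles the case $T^*(\mu)=\infty$.

Otherwise let $t_0=T^*(\mu)/2$. At time $t_0$ the density is positive and continuous, so $n(t_0,r)\ge c\min(r^d,1)$. The density is also continuous in time with values in $L^1\cap L^\infty$. Hence there are $\tau>0$ and $\theta<1$ such that $n(t_0+\tau)\le\theta n'(t_0)$. Suppose that $n'$ has no atom on $[t_0,T^*(\mu))$. Lemma~\ref{lem:key}, applied to $n(t_0+\tau+\cdot)$ and $n'(t_0+\cdot)$, then gives
\[
T^*(\mu)-t_0-\tau\ge T^*(\mu)-t_0,
\]
which is false. This proves \eqref{early}. Lemma~\ref{lem:atom}(ii), started at $t_1$, proves \eqref{order}.

We finish with the counting argument used for the fattening of level sets in geometric flows \cite{ES}. Fix a rational point $(t,r)$. Let $I_\mu$ be the smallest closed interval which contains the values $n(t,r)$ of all exterior solutions with datum $\mu n\ini$. It is not empty, by Lemma~\ref{lem:compact}. By \eqref{order}, these intervals have disjoint interiors. So $I_\mu$ is a single point except for countably many $\mu$.

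By \eqref{early}, the map $T^*:(0,\infty)\to(0,\infty]$ is nonincreasing. Let $E$ consist of its points of discontinuity and of the exceptional values of $\mu$ for all rational $(t,r)$. This set is at most countable.

For $\mu\notin E$ the exterior solution is unique, and Lemma~\ref{lem:compact} gives (i). Let $t>T^*(\mu)$. By continuity there is $\mu_0<\mu$ with $T^*(\mu_0)<t$. By \eqref{early}, applied to the pair $\mu_0<\mu$, the solution has an atom before time $t$. Lemma~\ref{lem:atom}(i) gives (ii).\qed

\section{The size of the aggregate}\label{sec:size}

We prove Theorem~\ref{th3}. The bound on $\|\rho_\ell\|_\infty$ is in Lemma~\ref{lem:bounds}.

In the plane, the change of scale $(t,x,\ell)\mapsto(t/L^2,x/L,\ell/L)$ preserves the kinetic system, the mass and $\ell^2\|p\ini\|_\infty$. Let $L\ge\ell$, and let $\psi$ be supported in $[L/2,2L]$ with $|\psi^{(k)}|\le CL^{1-k}$ for $k\le2$. Lemma~\ref{lem:closure} then bounds the left-hand side of \eqref{closure} by
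\begin{equation}\label{scaled}
C\sqrt{\ell/L}\,(L^2+t_2-t_1).
\end{equation}
These errors are summable over dyadic scales. We can therefore use a virial identity on all scales between $\ell$ and $1$ at once.

Let $\xi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $K\ell<r_0\le1$, set
\[
\xi_1(r)=\xi_0\Big(\frac{2\ln(r/\ell)}{\ln K}\Big),\qquad\xi_2(r)=\xi_0\Big(\frac r{r_0}\Big),\qquad\psi=r(\xi_1-\xi_2).
\]
With $\Phi(s)=2s-s^2/2$, we have $\cD[n_\ell;\psi]=D_1-D_2$, where
\[
D_i=\int\big[n_\ell\,(r\xi_i')'+\Phi(n_\ell)\,\xi_i'\big]\ud r .
\]
The function $\psi$ is supported in $[\sqrt K\ell,2r_0]$. We split it with a dyadic partition of unity and sum the bounds \eqref{scaled}. This yields
\begin{equation}\label{virial}
\Big|\int_{t_1}^{t_2}(D_1-D_2)\ud t\Big|\le2Nr_0^2+CK^{-1/4}(1+t_2-t_1).
\end{equation}

Let $\alpha(t)=n(t,0^+)$. By Theorem~\ref{th2}(iii), $\alpha(t)\ge\alpha(t_1)>4$. The term $D_2$ is bounded. It tends to $\Phi(\alpha(t))$ when $\ell\to0$ and then $r_0\to0$. For $D_1$, we use that $n_\ell$ is monotone, so that
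\[
\Big|\int n_\ell\,(r\xi_1')'\ud r\Big|=\Big|\int r\xi_1'\,\p_rn_\ell\ud r\Big|\le\frac C{\ln K}.
\]
Next, for $0\le s\le N$,
\[
\Phi(s)-\Phi(\alpha)=\tfrac12(\alpha-s)(\alpha+s-4)\ge\tfrac12(\alpha-4)(\alpha-s)_+-C(s-\alpha)_+ .
\]
The right-hand side is nonincreasing in $s$. On the support of $\xi_1'$ we have $n_\ell\le s_\ell(t):=n_\ell(t,K\ell)$, and $\int\xi_1'=1$. Hence
\[
D_1-\Phi(\alpha)\ge\tfrac12(\alpha-4)(\alpha-s_\ell)_+-C(s_\ell-\alpha)_+-\frac C{\ln K}.
\]
Since $\limsup_{\ell\to0}s_\ell(t)\le\alpha(t)$, the time integral of $(s_\ell-\alpha)_+$ tends to zero. Letting $\ell\to0$ and then $r_0\to0$ in \eqref{virial}, we obtain
\[
\limsup_{\ell\to0}\int_{t_1}^{t_2}|s_\ell-\alpha|\ud t\le\frac{C(1+t_2-t_1)}{(\alpha(t_1)-4)\ln K}.
\]
This is \eqref{size1}.

For \eqref{size2}, fix $\ell$ and rescale with $L=\sqrt T\to\infty$. The new run length $\ell/L$ tends to zero, and the constants in Lemma~\ref{lem:closure} are unchanged. The new initial mass functions converge to the constant $N>4$, locally uniformly in $r>0$. The proof of Lemma~\ref{lem:compact} applies, and Lemma~\ref{lem:atom}(i) shows that the limit is $n\equiv N$. The argument above, with $t_1=0$, $t_2=1$ and $\alpha=N$, gives \eqref{size2}.\qed

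\section{Comments on physical background}\label{sec:physics}

Let $\lambda_0$ be the basal tumbling frequency and $\tau_a$ the adaptation time. Let $\lambda_1$ be the slope of the tumbling frequency with respect to the methylation level, at the adapted state. In our notation $\e=\lambda_0\tau_a$ and $\kappa=\lambda_1\tau_a$, so that
\[
\chi=\frac{\lambda_1\tau_a}{1+\lambda_0\tau_a}.
\]
This agrees with the coefficient found by moment closure in \cite{EO}. The theorems have the following interpretation.

\begin{itemize}
\item For radial populations, the formula for $\chi$ remains valid after collapse, although the linearization behind it is wrong inside the aggregate. In the plane, it fixes both the threshold $8\pi/\chi$ and the subsequent growth of the aggregate.
\item Two pathways with the same $\chi$, for instance one with memory and one without, have the same limit under the conditions of Theorem~\ref{th2}. They can differ only at smaller scales.
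\item Blow-up of \eqref{KS} in the plane corresponds to a cluster of size of order $\ell$, with peak density of order $\ell^{-2}$. Small self-attracting clusters of \emph{E.~coli} were observed in \cite{MBBO}.
\end{itemize}

Our model takes the adapted methylation level to be linear in $S$, which is the low-concentration form of the logarithmic law in \cite{PTV}. It leaves out the degradation of the attractant and the noise in the pathway.

Two questions remain open. We do not know whether uniqueness really fails for some exceptional masses when $d\ge3$. Without radial symmetry, the aggregate can move. Tumbling does not conserve momentum, so we expect its velocity to depend on its inner structure, as in the formal analysis \cite{Ve}, and thus on more of the pathway than the number $\chi$.

\end{document}
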